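\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\sel}{\mathfrak c}
\newcommand{\bq}{\mathbf q}
\newcommand{\bp}{\mathbf p}
\newcommand{\CB}{C_{\rm BPS}}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Stable non-displaceability and noncontractible orbits]{Stable non-displaceability, Finsler cotangent bundles and noncontractible periodic orbits}
\author{Claude}
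\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact subset of a closed symplectic manifold $N$ such that $X\times\T^n$ is non-displaceable in $N\times T^*\T^n$ for every $n$, and let $(M,F)$ be a closed Finsler manifold. We prove that a compactly supported Hamiltonian on $N\times D^FT^*M$ has a $1$-periodic orbit in the class $(0,-\alpha)$ if its minimum over $X\times M$ is, on time average, at least the length of a shortest closed geodesic in the nontrivial class $\alpha$. The constant is sharp and the hypothesis on $X$ is necessary. The case where $N$ is a point contains the theorem of Gong and Xue.

As applications we obtain: (1) the exact BPS capacity of nonconvex toric domains, and (2) the capacity formula conjectured by Kawasaki for all such $X$, in particular for all heavy sets. The proof uses no Floer theory.
\end{abstract}

\maketitle
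\tableofcontents

\section{Introduction}

This paper concerns noncontractible periodic orbits of compactly supported Hamiltonians that are large on a rigid subset of the phase space. After work of Gatien and Lalonde \cite{GL}, Biran, Polterovich and Salamon \cite{BPS} found such orbits in the unit disk cotangent bundles of flat tori and of negatively curved manifolds, the rigid subset being the zero section. Weber \cite{We} treated all closed Riemannian manifolds, and Gong and Xue \cite{GX} all closed Finsler manifolds. See \cite{BK} for related results on Liouville domains.

A second line of work, begun by Kawasaki \cite{K}, asks whether non-displaceability alone forces these orbits. He considered a compact subset $X$ of a closed symplectic manifold $N$ and Hamiltonians on the product of $N$ with annuli, and conjectured a sharp threshold when $X$ is stably non-displaceable. For heavy sets in monotone manifolds he proved a bound equal to twice the conjectured value plus an additive constant. The sharp value was obtained by Kawasaki and Orita \cite{KO} for the standard Lagrangian torus in $\T^{2m}$ and one annulus, and by Gong and Xue \cite{GX} when $N$ is a point. Ishiguro \cite{Is} has related sharp results for $X=N$ aspherical. Under Kawasaki's hypothesis itself, a theorem of Polterovich \cite{P2} yields invariant measures in place of periodic orbits; see \cite{K}.

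Our main result joins the two lines. It gives the sharp threshold for all closed $N$, all closed Finsler manifolds and all free homotopy classes, and it identifies exactly the sets $X$ for which this holds. Its applications are:
\begin{enumerate}
\item an exact capacity formula for nonconvex toric domains (Theorem~\ref{thm:toric}),
\item Kawasaki's formula for all sets that remain non-displaceable under any number of stabilizations, including all heavy sets (Corollary~\ref{cor:K}).
\end{enumerate}
Kawasaki's conjecture as he stated it fixes the number of stabilizations. We do not settle that version completely; see Remark~\ref{rem:gap}.

Since our hypothesis gives no Floer-theoretic information on $X$, we construct a minimax selector directly from non-displaceability. Several ingredients are borrowed. Defining a selector by monotone paths follows Allais and Arlove \cite{AA}. They proved that such selectors are spectral for Legendrians and left the case of contactomorphisms open. Turning a positive loop into a displacement is Polterovich's use of Lagrangian suspension \cite{P1}. Discretizing the action goes back to Chaperon \cite{Ch} (see also Gol\'e \cite{Go}), and linking with the zero section to Hofer and Viterbo \cite{HV}. The new step is Proposition~\ref{prop:loops}, which shows that our selector is governed by contractible \emph{closed} trajectories alone. Its proof adds a term that is nonlocal in time, in the spirit of the delay equations of \cite{AFS}, and realizes it by extra stabilizations.

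\subsection{Finsler geometry and stable displacement}
Let $(M,F)$ be a closed connected Finsler manifold. The metric $F$ is smooth and strongly convex away from the zero section, and need not be reversible. Put
$$F^*(q,p)=\max_{F(q,v)\le1}\langle p,v\rangle,\qquad D^FT^*M=\{F^*<1\}.$$
The function $F^*$ is smooth away from the zero section, where it satisfies $F(q,\partial_pF^*)=1$. For a nontrivial free homotopy class $\alpha$, let $l^F_\alpha>0$ be the least $F$-length of a loop in $\alpha$. It is attained by a smooth closed geodesic of constant speed. The class of the reversed loops is written $-\alpha$. Our conventions are $\omega(X_H,\cdot)=-dH$, the form $dp\wedge dq$ on cotangent bundles, and $S^1=\R/\Z$.

Throughout, $N$ is a closed connected symplectic manifold, possibly a point. A compact set $X\subset N$ is \emph{$n$-stably non-displaceable} if no compactly supported Hamiltonian isotopy of $N\times T^*\T^n$ displaces $X\times\T^n$ from itself. We call $X$ \emph{$\infty$-stably non-displaceable} if this holds for every $n\geq1$. A point has this property in itself, because the zero section of $T^*\T^n$ is non-displaceable \cite{LS}. So does every heavy set in the sense of Entov and Polterovich; see \cite{EP} and \cite[Section~1]{K}.

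\subsection{Main result}
We write $(0,\beta)$ for the class of loops in $N\times T^*M$ that are contractible in $N$ and represent $\beta$ in $M$.

\begin{theorem}\label{thm:main}
Let $X\subset N$ be $\infty$-stably non-displaceable, let $(M,F)$ be a closed connected Finsler manifold, and let $\alpha\in[S^1,M]$ be nontrivial. If $H\in C_0^\infty(S^1\times N\times D^FT^*M)$ satisfies
$$\int_0^1\min_{X\times M}H_t\,dt\ \geq\ l^F_\alpha,$$
then $H$ has a $1$-periodic orbit in the class $(0,-\alpha)$.
\end{theorem}

\begin{remark}
When $N$ is a point and $H\geq l_\alpha^F$ on the zero section at all times, this is \cite[Theorem~1.1]{GX}. We do not use that theorem.
\end{remark}

For a compact subset $A$ of a symplectic manifold $W$, let $\CB(W,A;\beta)$ be the infimum of all $c>0$ such that every $H\in C_0^\infty(S^1\times W)$ with $H\geq c$ on $S^1\times A$ has a $1$-periodic orbit in the class $\beta$. This is the convention of \cite{BPS,K}; the one in \cite{GX} differs by reversing $\beta$. The next theorem shows that neither the constant nor the hypothesis on $X$ can be improved.

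\begin{theorem}\label{thm:equiv}
For a compact set $X\subset N$ the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is $\infty$-stably non-displaceable.
\item[(ii)] $\CB(N\times D^FT^*M,X\times M;(0,-\alpha))=l_\alpha^F$ for all closed connected Finsler manifolds $(M,F)$ and all nontrivial $\alpha$.
\item[(iii)] $\CB(N\times\T^n\times(-R,R)^n,X\times\T^n;(0,e))<\infty$ for all $n\ge1$, $R>0$ and $e\in\Z^n\setminus\{0\}$.
\end{enumerate}
\end{theorem}

Both theorems rest on a minimax principle for Hamiltonians that depend on parameters. We call a time-dependent function \emph{piecewise smooth} if the time axis is divided into finitely many intervals, over the closure of each of which the function extends smoothly. Let $B$ be a closed manifold, let $\lambda>0$, and let
$$G_u(t,x,q,p)=V_u(t,x,q,p)-\lambda|p|^2,\qquad u,t\in[0,1],\quad (x,q,p)\in N\times B\times\R^k,$$
be piecewise smooth, with $\partial_pV_u$ bounded. A \emph{critical loop} of $G_u$ is a triple $(x(\cdot),q,p)$ in which $x:[0,1]\to N$ is a contractible closed trajectory of the Hamiltonian $G_u(\cdot,\cdot,q,p)$ and
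$$\int_0^1d_{(q,p)}G_u(t,x(t),q,p)\,dt=0.$$

\begin{theorem}[Minimax principle]\label{thm:minimax}
Let $X\subset N$ be $\infty$-stably non-displaceable and let $q_*\in B$. Suppose that $G_0\geq a$ wherever $x\in X$ and $p=0$, and that $G_1\le b$ wherever $q=q_*$. If $0\le\eps<a-b$, then some $G_u$ has a critical loop with
$$\int_0^1\partial_uG_u(t,x(t),q,p)\,dt<-\eps.$$
\end{theorem}

Section~\ref{SSApp} states the applications. Section~\ref{SFam} introduces the selector, and Section~\ref{SMinimax} deduces Theorem~\ref{thm:minimax} from its properties. The main theorem and the applications are proved in Section~\ref{SProofs}. Three technical proofs are collected in Section~\ref{STech}.

\subsection{Applications}\label{SSApp}
\subsubsection{Nonconvex and noncompact toric domains}

\begin{theorem}\label{thm:toric}
Let $X\subset N$ be $\infty$-stably non-displaceable, let $\Omega\subset\R^n$ be a connected open set containing $0$, and let $e\in\Z^n\setminus\{0\}$. Then
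$$\CB(N\times\T^n\times\Omega,X\times\T^n;(0,e))=\sup_{p\in\Omega}\langle-e,p\rangle.$$
\end{theorem}

\subsubsection{A conjecture of Kawasaki}
For $\Omega=\prod_i(-R_i,R_i)$, Kawasaki denotes the above capacity by $C(N,X,R;e)$.

\begin{corollary}\label{cor:K}
If $X\subset N$ is $\infty$-stably non-displaceable, for instance heavy, then
\begin{equation}\label{eq:K}
C(N,X,R;e)=\sum_{i=1}^nR_i|e_i|
\end{equation}
for all $n\geq1$, $R\in(0,\infty)^n$ and $e\in\Z^n$. Conversely, if \eqref{eq:K} holds for all $n$, $R$ and $e$, then $X$ is $\infty$-stably non-displaceable.
\end{corollary}

\begin{remark}\label{rem:gap}
Conjecture~1.3 of \cite{K} asserts \eqref{eq:K} for a given $n$ when $X$ is $n$-stably non-displaceable for that same $n$. Corollary~\ref{cor:K} leaves open only the sets that are $n$-stably non-displaceable but become displaceable after further stabilizations. We know of no such set. Our proof does not reach them, because the number of stabilizations it uses depends on $H$. A positive answer to the following question would complete the conjecture.
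\end{remark}

\noindent{\bf Problem.} {\it Is every $1$-stably non-displaceable set $\infty$-stably non-displaceable?}

\section{Families of Hamiltonians and a selector}\label{SFam}

\subsection{Basic definitions}
Let $\one(t)$ be the indicator function of $[0,1]$.

\begin{definition}
A \emph{family} is a pair $G=(Q,V)$, where $Q$ is a nondegenerate quadratic form on a Euclidean space $E$ and $V:\R\times N\times E\to\R$ is piecewise smooth, vanishes for $|t|$ large, and has bounded derivative in $\xi\in E$. A \emph{chord} of $G$ is a pair $(x,\xi)$ in which $x:\R\to N$ is a trajectory of the Hamiltonian $V(\cdot,\cdot,\xi)$ and
\begin{equation}\label{eq:chord}
\nabla Q(\xi)+\int_\R\partial_\xi V(t,x(t),\xi)\,dt=0.
\end{equation}
The \emph{endpoints} of the chord are $x(\pm\infty)$. The chord is a \emph{loop} if they coincide and $x$ is contractible.
\end{definition}

Note that $|V|\le C(1+|\xi|)$. The family $(Q,a\one)$ is called \emph{constant of level $a$}. A \emph{stabilization} of $(Q,V)$ is a family $(Q\oplus Q',V)$, where $Q'$ is a nondegenerate form in new variables. We identify families that differ by a linear isomorphism of the parameter spaces.

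A \emph{deformation} is a smooth path $G_u=(Q_u,V_u)$, $u\in[0,1]$, of families on a fixed space $E$, with a common time support, common jump times and a common bound for $\partial_\xi V_u$. By \eqref{eq:chord}, $\xi$ is bounded on chords, so the set of all triples $(u,x,\xi)$ with $(x,\xi)$ a chord of $G_u$ is compact. The \emph{rate} of such a chord is
$$\partial_uQ_u(\xi)+\int_\R\partial_uV_u(t,x(t),\xi)\,dt.$$
A deformation is \emph{rising} if all its chords have nonnegative rate. Stabilizing a deformation changes neither its chords nor their rates. To concatenate deformations, we first reparametrize them to be stationary near their ends. This multiplies rates by nonnegative factors.

Non-displaceability enters only through the next lemma, which is proved in Section~\ref{SSDisp}.

\begin{lemma}\label{lem:disp}
Let $X\subset N$ be compact. Suppose that a deformation joins a constant family of level $a$ to a constant family of level $b<a$, and that all its chords with both endpoints in $X$ have nonnegative rate. Then $X\times\T^{k+1}$ is displaceable in $N\times T^*\T^{k+1}$, where $k=\dim E$.
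\end{lemma}

\subsection{The selector}
Define $\sel(G)\in[-\infty,\infty]$ as the infimum of all $a$ such that a rising deformation joins some stabilization of $G$ to a constant family of level $a$. Since deformations can be stabilized, $\sel$ is invariant under stabilization. Moreover, for any deformation,
\begin{equation}\label{eq:mono}
\text{all rates}\geq-\eps\quad\Longrightarrow\quad\sel(G_0)\le\sel(G_1)+\eps.
\end{equation}
Indeed, adding $\eps u\one$ to $V_u$ makes the deformation rising, and adding $\eps\one$ to a family adds $\eps$ to $\sel$.

\begin{lemma}[Linking]\label{lem:link}
Let $\xi=(y,p)$ and $Q=|y|^2-|p|^2$, and let $G=(Q,V)$ be a family with $V=0$ for $t\notin[0,1]$. In the following hypotheses $t$ ranges over $[0,1]$.
\begin{enumerate}
\item[(i)] If $Q+V\le b$ wherever $y=0$, then $\sel(G)\le b$.
\item[(ii)] If $X$ is $\infty$-stably non-displaceable and $Q+V\geq a$ wherever $x\in X$ and $p=0$, then $\sel(G)\geq a$.
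\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\eps>0$.

(i) Let $Q'=A|y|^2-\delta|p|^2$ with $A\geq2$ and $0<\delta\le1/2$. Since $V$ grows at most linearly, the inequality
$$Q+V\le Q'+b+\eps$$
holds outside a ball in $E$ that does not depend on $A$ or $\delta$. On this ball $Q+V\le b+C|y|$, so the inequality holds there too if $\delta$ is small and $A$ is large. The linear interpolation from $G$ to $(Q',(b+\eps)\one)$ is then a rising deformation.

(ii) In the same way we find $Q'=\delta|y|^2-A|p|^2$ such that
$$Q+V>Q'+a-\eps$$
whenever $x\in X$ or $\xi$ lies outside a fixed ball. By compactness this also holds for all $x$ in a neighborhood $O$ of $X$. Choose $\varphi\geq0$ on $N$ that vanishes near $X$ and is so large outside $O$ that $Q+V\geq Q'+a-\eps-\varphi$ everywhere.

The deformation $(Q',(a-\eps-u\varphi)\one)$ starts at a constant family of level $a-\eps$. Its chords with an endpoint in $X$ are constant and have rate zero. Follow it by the linear interpolation to $G$, which is rising. After stabilizing, continue with any rising deformation to a constant family of level $b$. Lemma~\ref{lem:disp} gives $b\geq a-\eps$.
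\end{proof}

The key property of $\sel$ is that in \eqref{eq:mono} only the loops matter. The proof is postponed to Section~\ref{SSLoops}.

\begin{proposition}\label{prop:loops}
If every loop of a deformation $G_u$ has nonnegative rate, then $\sel(G_0)\le\sel(G_1)$.
\end{proposition}

\section{The proof of Theorem~\ref{thm:minimax}}\label{SMinimax}

Replacing $G_u$ by $G_u+\eps u$ and $b$ by $b+\eps$, we may assume that $\eps=0$. Suppose that $\int\partial_uG_u\,dt\geq0$ on all critical loops. We show that $a\le b$.

\smallskip\noindent\textbf{Step 1.} We may assume that $V_u$ has compact support. To see this, multiply it by $\chi(p/L)$, where $\chi$ is a cut-off function equal to $1$ on the unit ball. Because $|V_u|\le C(1+|p|)$, the $p$-derivative of the product is bounded independently of $L\geq1$. The equation for $p$ therefore confines all critical loops to a fixed ball, and for large $L$ they are unchanged. The bound on $G_0$ persists. So does the bound on $G_1$, since $C(1+|p|)-\lambda|p|^2\le b$ for $|p|\geq L$.

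\smallskip\noindent\textbf{Step 2.} Embed $B$ in some $\R^D$ with $q_*=0$, and let $\pi$ be the nearest point projection of a tubular neighborhood. Let $\psi:\R^D\to[0,1]$ be compactly supported in this neighborhood and equal to $1$ near $B$. Let $P\geq0$ be smooth, equal to $\dist(y,B)^2$ near the support of $\psi$, and equal to $|y|^2$ outside a compact set. For $A>0$ and $t\in[0,1]$ set
$$\widetilde G_u=AP(y)-\lambda|p|^2+\psi(y)V_u(t,x,\pi(y),p)+(1-\psi(y))a.$$
This defines a deformation with quadratic part $A|y|^2-\lambda|p|^2$, the remaining part being extended by zero for $t\notin[0,1]$. After rescaling $y$ and $p$, Lemma~\ref{lem:link} gives $\sel(\widetilde G_0)\geq a$ and $\sel(\widetilde G_1)\le b$.

Consider a loop of $\widetilde G_u$. If $\psi(y)=0$, its rate is zero. Otherwise, the component of \eqref{eq:chord} along the normal line through $y$ shows that $2A\dist(y,B)$ is bounded independently of $A$, and that it vanishes if $\psi=1$ near $y$. For large $A$ this forces $y\in B$. The loop is then a critical loop of $G_u$, so its rate is nonnegative. By Proposition~\ref{prop:loops},
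$$a\le\sel(\widetilde G_0)\le\sel(\widetilde G_1)\le b.\qed$$

\section{Proof of the main theorem and its applications}\label{SProofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{SSMain}
Write $l=l_\alpha^F$. Choose $\sigma_0\in(0,1)$ such that $H$ is supported in $\{F^*<\sigma_0\}$, and put
$$\eta=\frac{l(1-\sigma_0)}5,\qquad\sigma_1=1+\frac{\max|H|}l,\qquad\sigma_u=(1-u)\sigma_0+u\sigma_1.$$
By hypothesis there is $h\in C^\infty(S^1)$ with mean zero such that $H_t+h(t)\geq l-\eta$ on $X\times M$ for all $t$.

\smallskip\noindent\textbf{Step 1: the profile functions.} Choose a smooth function $\kappa:\R\to\R$ with
$$\kappa=0\text{ on }(-\infty,0],\qquad0\le\kappa'\le l,\qquad\kappa'=l\text{ on }[1,\infty),\qquad\kappa(s)\geq ls-\eta.$$
The function $f_u=l\sigma_u+\kappa(F^*-\sigma_u)$ on $T^*M$ is constant on $\{F^*\le\sigma_0\}$, hence smooth. It satisfies
\begin{equation}\label{eq:dfu}
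\partial_uf_u=(\sigma_1-\sigma_0)\big(l-\kappa'(F^*-\sigma_u)\big)\geq0.
\end{equation}
This derivative is bounded and vanishes on $\{F^*\geq\sigma_1+1\}$. We also have
\begin{equation}\label{eq:bounds}
H+h-f_0\geq4\eta\ \text{ on }X\times M,\qquad H-f_1+lF^*\le\eta\ \text{ everywhere}.
\end{equation}
For the second inequality, use the choice of $\sigma_1$ on $\{F^*\le\sigma_0\}$, and use $H=0$ and $f_1\geq lF^*-\eta$ elsewhere.

\smallskip\noindent\textbf{Step 2: discretization.} Embed $M$ in $\R^d$, identify $T_q^*M$ with $T_qM\subset\R^d$, and let $\Pi_q$ be the orthogonal projection onto $T_qM$. For a large integer $m$, the parameters are
$$\bq=(q_j)\in B:=M^m,\qquad\bp=(p_j)\in(\R^d)^m,\qquad j\in\Z/m.$$
Put $\Delta_j=q_{j+1}-q_j$ and $z_j=(q_j,\Pi_{q_j}p_j)\in T^*M$.

Fix a small $\delta>0$, depending only on the embedding, such that segments of length at most $2\delta$ with endpoints on $M$ lie in a tubular neighborhood of $M$. Let $\rho:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,\delta]$ and supported in $[0,2\delta)$. Set
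$$\Theta(\bq)=\prod_j\rho(|\Delta_j|)$$
if the closed polygon with vertices $q_j$ lies in that neighborhood and represents $-\alpha$, and set $\Theta(\bq)=0$ otherwise. The class of the polygon is locally constant near the support of the product, so $\Theta$ is smooth.

For $t\in I_j=[j/m,(j+1)/m)$ define
\begin{equation}\label{eq:G}
\begin{split}
G_u={}&H(t,x,z_j)+(1-u)h(t)-f_0(z_j)-\Theta(\bq)(f_u-f_0)(z_j)\\
&-m\langle\Pi_{q_j}p_j,\Delta_j\rangle-m^{-3/2}|\bp|^2.
\end{split}
\end{equation}
This has the form required in Theorem~\ref{thm:minimax}. By \eqref{eq:bounds}, $G_0\geq4\eta$ wherever $x\in X$ and $\bp=0$.

Let $\gamma$ be a closed geodesic in $\alpha$ with constant speed $l$, and let $\bq_*=(\gamma(-j/m))_j$. For large $m$ we have $\Theta(\bq_*)=1$ and $-m\Delta_j=\dot\gamma(-j/m)+O(1/m)$. Since $\langle\Pi_{q_j}p_j,\dot\gamma(-j/m)\rangle\le lF^*(z_j)$, at $\bq=\bq_*$ we obtain
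$$G_1\le\eta+\frac Cm|p_j|-m^{-3/2}|p_j|^2\le\eta+\frac{C^2}{4\sqrt m}\le2\eta$$
for large $m$. Apply Theorem~\ref{thm:minimax} with $a=4\eta$, $b=2\eta$ and $\eps=\eta$. For every large $m$ it gives some $u$ and a critical loop of $G_u$ with
\begin{equation}\label{eq:rate}
\Theta(\bq)\,\frac1m\sum_j\partial_uf_u(z_j)>\eta.
\end{equation}

\smallskip\noindent\textbf{Step 3: the orbit.} The following lemma is proved in Section~\ref{SSComp}.

\begin{lemma}\label{lem:comp}
If critical loops satisfying \eqref{eq:rate} exist for all large $m$, then for some $u\in[0,1]$ the Hamiltonian $H-f_u$ has a $1$-periodic orbit $(x,z)$ in the class $(0,-\alpha)$ with $\int_0^1\partial_uf_u(z(t))\,dt\geq\eta$.
\end{lemma}

Suppose that this orbit meets a level $\{F^*=r\}$ with $r\geq\sigma_0$. Near that level the Hamiltonian equals $-f_u$. Hence the orbit stays on the level, and its projection to $M$ satisfies $\dot q=-\kappa'(r-\sigma_u)\,\partial_pF^*$. The reversed loop represents $\alpha$ and has length $\kappa'(r-\sigma_u)\le l$, so this length equals $l$. By \eqref{eq:dfu}, $\partial_uf_u$ vanishes along the orbit, which contradicts the lemma.

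The orbit therefore lies in $\{F^*<\sigma_0\}$, where $f_u$ is constant. It is an orbit of $H$.\qed

\subsection{Sharpness, proof of Theorem~\ref{thm:equiv}}
(i)$\Rightarrow$(ii). Theorem~\ref{thm:main} gives the upper bound. For $0<c<l_\alpha^F$, choose $g$ with $g=c$ near $0$, $g=0$ near $1$ and $-l_\alpha^F<g'\le0$. As in Step~3, the reversed projection of any $1$-periodic orbit of $g(F^*)$ has length less than $l_\alpha^F$. So there is no orbit in the class $(0,-\alpha)$.

(ii)$\Rightarrow$(iii). The set $\T^n\times(-R,R)^n$ lies in the unit disk bundle of a flat metric, and nonconstant orbits stay in the support of the Hamiltonian.

(iii)$\Rightarrow$(i). We follow \cite[Proposition~3.3.2]{BPS}. Suppose that a compactly supported Hamiltonian $K$, vanishing for $t$ near $0$ and $1$, displaces a relatively compact neighborhood $O$ of $X\times\T^n$. Choose $R$ so that $N\times\T^n\times(-R,R)^n$ contains $O$ and the support of $K$. Since $X_K$ is bounded, there is $e\neq0$ such that $K$ has no $1$-periodic orbit in the class $(0,e)$.

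For $g\in C_0^\infty(O)$, the Hamiltonian $H_t=g+K_t\circ\phi_g^{-t}$ generates $\phi_g^t\phi_K^t$. A fixed point $w$ of its time-one map cannot lie in $O$, so $w$ is fixed by the flow of $g$ and by $\phi_K^1$. The loops $t\mapsto\phi_g^{st}\phi_K^t(w)$, $s\in[0,1]$, show that its orbits under $H$ and $K$ are homotopic. Thus $H$ has no orbit in $(0,e)$, although $H\geq g-\max|K|$ can be made arbitrarily large on $X\times\T^n$.\qed

\subsection{Toric domains, proofs of Theorem~\ref{thm:toric} and Corollary~\ref{cor:K}}
Let $s=\sup_{p\in\Omega}\langle-e,p\rangle$. Suppose that $s<\infty$ and that $H\geq s$ on $X\times\T^n$. The projection of the support of $H$ to $\R^n$ is a compact subset of the open half-space $\{\langle-e,p\rangle<s\}$ and contains $0$. It therefore lies in an open round ball, with center $p_0$ and radius $\varrho>|p_0|$, contained in this half-space. The product of $\T^n$ with that ball is the unit disk bundle of the Finsler metric $F(v)=\varrho|v|+\langle p_0,v\rangle$, and $l^F_{-e}\le F(-e)\le s$. Theorem~\ref{thm:main} gives an orbit in the class $(0,e)$, which lies in the support of $H$.

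Conversely, given $p_1\in\Omega$, choose a compactly supported diffeomorphism $\psi$ of $\Omega$ with $\psi(0)=p_1$, and put $H(p)=\langle e,p-\psi(p)\rangle$. Then $H(0)=\langle-e,p_1\rangle$, while $\nabla H=e-d\psi^{T}e$ never equals $e$. So $H$ has no orbit in $(0,e)$. This proves Theorem~\ref{thm:toric}.

For a box this is \eqref{eq:K} with $e\neq0$. For $e=0$ both sides vanish, because of the constant orbits outside the support. The converse in Corollary~\ref{cor:K} follows from Theorem~\ref{thm:equiv}.\qed

\section{Proof of the main technical results}\label{STech}

\subsection{Stable displacement, proof of Lemma~\ref{lem:disp}}\label{SSDisp}
\mbox{}

\smallskip\noindent\textbf{Step 1: closing up the deformation.} Regard $Q_u$ as a symmetric matrix and solve $\dot A_u=-\frac12Q_u^{-1}\dot Q_uA_u$ with $A_0=\mathrm{id}$. Then $A_u^TQ_uA_u=Q_0=:Q$. Substituting $A_u\xi$ for $\xi$ gives a bijection on chords, and by \eqref{eq:chord} it preserves their rates. We may thus assume that $Q_u\equiv Q$, and also that $V_u$ is stationary near $u=0$ and $u=1$.

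Replace $V_u$ by $V_u-(a+(b-a)u)\one$. The result equals $(a-b)u\one$ near $u=0$ and $(a-b)(u-1)\one$ near $u=1$, so it is smooth in $u\in S^1$. All chords with both endpoints in $X$ now have rate at least $a-b>0$. Finally, multiply $V_u$ by $\chi(\xi/L)$. As in Step~1 of Section~\ref{SMinimax}, for large $L$ this changes neither the chords nor their rates.

\smallskip\noindent\textbf{Step 2: suspension.} Regard $V_u(t,x,\xi)$ as a Hamiltonian on $N\times T^*S^1\times T^*E$, with coordinates $(x;u,w;\xi,\zeta)$. Along its flow $u$ and $\xi$ are constant, $x$ follows $V_u(\cdot,\cdot,\xi)$, and
$$\dot w=-\partial_uV_u,\qquad\dot\zeta=-\partial_\xi V_u.$$
Let $Y=X\times S^1\subset N\times T^*S^1$, $L_0=\{\zeta=0\}$ and $L_1=\{\zeta=-\nabla Q(\xi)\}$. A trajectory from $Y\times L_1$ to $Y\times L_0$ would give a chord of rate zero with both endpoints in $X$. So there is no such trajectory.

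Now multiply the Hamiltonian by $\chi(\zeta/L')$. The bound on $|\dot\zeta|$ is independent of $L'$. For large $L'$, a trajectory ending on $\{\zeta=0\}$ therefore stays where the Hamiltonian is unchanged. We obtain a Hamiltonian diffeomorphism $\Phi$ with
\begin{equation}\label{eq:local}
\Phi(Y\times L_1)\cap(Y\times L_0)=\emptyset.
\end{equation}
Its Hamiltonian is supported in $N\times T^*S^1\times\mathcal B$, where $\mathcal B\subset T^*E$ is a ball centered at the origin. The flow is complete because $\dot w$ is bounded.

\smallskip\noindent\textbf{Step 3: passing to a torus.} Let $T=(\R/\ell\Z)^k$ and $g(\xi)=\sum_ig_0(\xi_i)$. Here $g_0$ has exactly two critical points, $0$ and $\ell/2$, and $g_0''=\pm1$ within distance $\ell/8$ of them. Let $\Gamma\subset T^*T$ be the graph of $dg$. Over the cube of side $\ell/4$ centered at a critical point of $g$, it coincides with a linear Lagrangian $\{\zeta=D\xi\}$, where $D$ is diagonal with entries $\pm1$.

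Both this Lagrangian and $L_1$ are transverse to $L_0$. Hence a symplectic shear $(\xi,\zeta)\mapsto(\xi+S\zeta,\zeta)$, with $S$ symmetric, fixes $L_0$ and takes $L_1$ to $\{\zeta=D\xi\}$. These $2^k$ shears do not depend on $\ell$. For large $\ell$, the images of $\mathcal B$ therefore fit into the cotangent bundles of the $2^k$ disjoint cubes.

Transplant $\Phi$ to each cube by its shear, and extend by the identity. The set $\Gamma$ meets the zero section only at the centers of the cubes. So by \eqref{eq:local} the resulting Hamiltonian diffeomorphism moves $Y\times\Gamma$ off $Y\times T$. Since $\Gamma$ is Hamiltonian isotopic to the zero section, $Y\times T$ is displaceable. The Hamiltonian can be cut off to have compact support because $Y\times T$ is compact. Finally, $T^*T$ is symplectomorphic to $T^*\T^k$ by a map preserving the zero section.\qed

\subsection{From chords to loops, proof of Proposition~\ref{prop:loops}}\label{SSLoops}
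The idea is to add a small term that rewards a chord for failing to be a loop. This term acts on the trajectory only before and after the original Hamiltonian does, so it preserves rising deformations.

Embed $N$ in $\R^d$, and let $U=\{\dist(\cdot,N)<r_0\}$ be a tubular neighborhood. Call a path in $N$ \emph{$r$-closed} if its endpoints are at distance at most $r$ and closing it by a straight segment gives a loop that is contractible in $U$.

Fix $\eps>0$. A limit of $r$-closed chords with $r\to0$ is a loop. By compactness there are thus $r\in(0,r_0/10)$ and $\Lambda>0$ such that
\begin{equation}\label{eq:rates}
\text{all chords of $G_u$ have rate $\geq-\Lambda$, and $2r$-closed chords have rate $\geq-\eps$.}
\end{equation}

\smallskip\noindent\textbf{Step 1: detecting closed polygons.} Choose a smooth function $\rho:\R^d\times\R^d\to[0,1]$ supported in
$$\{(v,v'):\dist(v,N)<r,\ |v-v'|<r\}$$
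and equal to $1$ where both quantities are at most $r/2$. For $m\geq2$ and $v=(v_0,\dots,v_m)$, put
$$\Xi(v)=\rho(v_0,v_1)\cdots\rho(v_{m-1},v_m)\,\rho(v_m,v_0)$$
if the closed polygon with vertices $v_j$ is a contractible loop in $U$, and put $\Xi(v)=0$ otherwise. Near the support of the product the polygon lies in $U$ and its class is locally constant. So $\Xi$ is smooth and compactly supported.

Each $v_j$ occurs in only two factors. Hence $|\partial_{v_j}\Xi|\le C_1$, with $C_1>0$ \emph{independent of $m$}. Choose $C_2>0$ such that, for every $s\in\R^d$, the Hamiltonian vector field of $x\mapsto\langle s,x\rangle$ on $N$ has norm at most $C_2|s|$. Put
$$\tau_0=\frac r{20C_1C_2}.$$

\smallskip\noindent\textbf{Step 2: modifying a family.} Let $G=(Q,V)$ be a family whose time support lies in a compact interval $I\supset[0,1]$. Divide $I$ into consecutive intervals $J_1,\dots,J_{m-1}$. Let $J_0$ and $J_m$ be the unit intervals just before and just after $I$. Let $b_j(t)$ be the indicator function of $J_j$ divided by its length.

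Introduce new parameters $s_j,v_j\in\R^d$ for $0\le j\le m$. For $\tau\in[0,\tau_0]$ and $\nu\in[0,1]$, define the family
$$G^{\tau,\nu}=\Big(Q-\sum_j\langle s_j,v_j\rangle,\ \ V+\nu\sum_jb_j(t)\langle s_j,x\rangle+\tau(1-\Xi(v))\one\Big).$$
Then $G^{0,0}$ is a stabilization of $G$. A chord of $G^{\tau,\nu}$ satisfies \eqref{eq:chord} together with
\begin{equation}\label{eq:sv}
v_j=\nu\int b_j(t)x(t)\,dt,\qquad s_j=-\tau\,\partial_{v_j}\Xi(v).
\end{equation}
For $\tau=0$ this gives $s=0$. So all rates of the deformation $\nu\mapsto G^{0,\nu}$ vanish.

\smallskip\noindent\textbf{Claim.} \emph{If the subdivision of $I$ is fine enough, then the following holds for every $\tau\in[0,\tau_0]$ and every chord $(x,\xi,s,v)$ of $G^{\tau,1}$.
\begin{enumerate}
\item[(a)] There is a chord $(x^\circ,\xi)$ of $G$ with $x^\circ=x$ on $I$.
\item[(b)] If $\Xi(v)\neq0$, then $x^\circ$ is $2r$-closed.
\item[(c)] If $G$ is a constant family, then $\Xi(v)=1$.
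\end{enumerate}
One subdivision works for all members of finitely many given deformations.}

\smallskip
To prove the claim, note that \eqref{eq:chord} bounds $\xi$, and hence the Hamiltonian vector field of $V(\cdot,\cdot,\xi)$. This bound does not depend on the subdivision and is uniform along a deformation. Take the subdivision so fine that this vector field contributes at most $r/20$ to the length of each arc $x|_{J_j}$. By \eqref{eq:sv}, the added Hamiltonian contributes at most $C_1C_2\tau\le r/20$. Since $v_j$ is the average of $x$ over $J_j$, we get
\begin{equation}\label{eq:close}
|x(t)-v_j|\le r/10\quad(t\in J_j),\qquad|v_j-v_{j+1}|\le r/5\quad(0\le j<m).
\end{equation}

Thus the first $m$ factors of $\Xi$ equal $1$ near $v$. Near $v$, the function $\Xi$ is then either identically zero or equal to $\rho(v_m,v_0)$. By \eqref{eq:sv}, $s_j=0$ for $0<j<m$. Hence $x|_I$ is a trajectory of $V(\cdot,\cdot,\xi)$, which proves (a).

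If $\Xi(v)\neq0$, then $|v_m-v_0|<r$, so the endpoints of $x^\circ$ are less than $2r$ apart. By \eqref{eq:close}, the closed-up path $x^\circ$ and the polygon can be parametrized to stay within $r$ of each other and within $2r$ of $N$. They are then linearly homotopic in $U$, which proves (b).

In case (c), $x$ is constant on $I$, and all $v_j$ lie within $r/10$ of this point. All factors of $\Xi$ equal $1$ and the polygon is contractible. The claim is proved.

\smallskip\noindent\textbf{Step 3: conclusion.} Let $0\le u_0<u_1\le1$ with $\tau:=\Lambda(u_1-u_0)\le\tau_0$. Let $D_w$, $w\in[0,1]$, be any rising deformation from a stabilization of $G_{u_1}$ to a constant family of level $a$. Stabilizing all the $G_u$ in the same way, we may assume that $D_0=G_{u_1}$. Choose one interval $I$ and one subdivision for both $G_u$ and $D_w$. Consider the chain of deformations
$$G_{u_0}^{0,0}\longrightarrow G_{u_0}^{0,1}\longrightarrow G_{u_1}^{\tau,1}=D_0^{\tau,1}\longrightarrow D_1^{\tau,1}\longrightarrow D_1^{0,1}\longrightarrow D_1^{0,0}.$$

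The first and last arrows vary $\nu$ and have rate zero.

The second arrow is $u\mapsto G_u^{\Lambda(u-u_0),1}$ for $u\in[u_0,u_1]$. By (a), the rate of a chord equals
$$\text{(rate of $(x^\circ,\xi)$ in the deformation $G_u$)}+\Lambda(1-\Xi(v)).$$
If $\Xi(v)\neq0$, this is at least $-\eps$ by (b) and \eqref{eq:rates}. If $\Xi(v)=0$, it is nonnegative by \eqref{eq:rates}.

The third arrow is $w\mapsto D_w^{\tau,1}$. By (a), its rates are rates of $D_w$, so it is rising. The fourth arrow decreases $\tau$ to $0$ and has rate zero by (c).

The chain starts at a stabilization of $G_{u_0}$ and ends at a constant family of level $a$. By \eqref{eq:mono}, $\sel(G_{u_0})\le a+\eps(u_1-u_0)$. The number $\tau_0$ does not depend on $D_w$, so we may take the infimum over $a$ and obtain
$$\sel(G_{u_0})\le\sel(G_{u_1})+\eps(u_1-u_0).$$
Chaining these inequalities over a partition of $[0,1]$ with mesh at most $\tau_0/\Lambda$ gives $\sel(G_0)\le\sel(G_1)+\eps$. Since $\eps$ is arbitrary, the proposition follows.\qed

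\subsection{Convergence of critical loops, proof of Lemma~\ref{lem:comp}}\label{SSComp}
We use the notation of Section~\ref{SSMain}. Constants $C$ do not depend on $m$.

Extend every function $K$ on $T^*M$ to $M\times\R^d$ by $K(q,p)=K(q,\Pi_qp)$. Let $\nabla_q$ denote the gradient along $M$ at fixed $p\in\R^d$. For a curve with $p(t)\in T_{q(t)}M$, Hamilton's equations are the Euler--Lagrange equations of $\int(\langle p,\dot q\rangle-K)\,dt$, namely
\begin{equation}\label{eq:ham}
\dot q=\partial_pK,\qquad\Pi_q\dot p=-\nabla_qK.
\end{equation}

\smallskip\noindent\textbf{Step 1: the discrete equations.} Let $(x,\bq,\bp)$ be a critical loop satisfying \eqref{eq:rate}. Then $\theta:=\Theta(\bq)\neq0$, so $|\Delta_j|<2\delta$ for all $j$. Put
$$K_j(q,p)=m\int_{I_j}H(t,x(t),q,p)\,dt-f_0(q,p)-\theta\,(f_u-f_0)(q,p).$$
By the homogeneity of $F^*$, we have $|\partial_pK_j|\le C$ and $|\nabla_qK_j|\le C(1+|p|)$. Differentiating \eqref{eq:G} in $p_j$ and integrating in $t$ gives
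\begin{equation}\label{eq:p}
m\,\Pi_{q_j}\Delta_j=\partial_pK_j(q_j,p_j)-2m^{-1/2}p_j.
\end{equation}
In particular $p_j\in T_{q_j}M$. Differentiating in $q_j$ gives
\begin{equation}\label{eq:q}
p_j-\Pi_{q_j}p_{j-1}=-\frac1m\nabla_qK_j(q_j,p_j)+k_j+e_j,
\end{equation}
where $k_j,e_j\in T_{q_j}M$ are defined by
$$k_j=\nabla_{q_j}\Theta\cdot\frac1m\sum_i(f_u-f_0)(z_i),\qquad\langle e_j,w\rangle=\langle(d_w\Pi)p_j,\Delta_j\rangle\quad(w\in T_{q_j}M).$$

Each $q_j$ occurs in two factors of $\Theta$, and $f_u-f_0$ is bounded. So $|k_j|\le C$, and $k_j=0$ if $|\Delta_{j-1}|,|\Delta_j|<\delta$. The vector $(d_w\Pi)p_j$ is normal to $M$, and the normal component of $\Delta_j$ is $O(|\Delta_j|^2)$. So $|e_j|\le C|p_j||\Delta_j|^2$, with a constant depending only on the embedding. We take $\delta$ so small that $|e_j|\le|p_j|/4$ and $|\Delta_j|\le2|\Pi_{q_j}\Delta_j|$. For large $m$, \eqref{eq:p} and \eqref{eq:q} then give
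\begin{equation}\label{eq:crude}
|\Delta_j|\le\frac Cm\big(1+m^{-1/2}|p_j|\big),\qquad|p_j|\le2|p_{j-1}|+C.
\end{equation}

\smallskip\noindent\textbf{Step 2: uniform bounds.} Suppose that $|p_{j-1}|\le\sqrt m$. By \eqref{eq:crude}, $|\Delta_{j-1}|,|\Delta_j|\le C/m<\delta$. Hence $k_j=0$, and \eqref{eq:q} improves to
$$1+|p_j|\le(1+C/m)(1+|p_{j-1}|).$$
By \eqref{eq:rate}, some $z_j$ has $F^*(z_j)\le\sigma_1+1$. Starting at this index and going once around $\Z/m$, we find by induction that $|p_j|\le C$ for all $j$, provided $m$ is large.

Consequently $|\Delta_j|\le C/m$, $k_j=0$ and $|e_j|\le C/m^2$ for all $j$. Moreover $\theta=1$, and the polygon represents $-\alpha$. Since $p_{j-1}=\Pi_{q_{j-1}}p_{j-1}$, equation \eqref{eq:q} also gives $|p_j-p_{j-1}|\le C/m$.

\smallskip\noindent\textbf{Step 3: the limit.} The loops $x$ and the piecewise linear interpolations of $(q_j,p_j)$ are uniformly bounded and uniformly Lipschitz. Along a subsequence $m\to\infty$, the numbers $u$ converge, these loops converge uniformly to a loop $(x,z)$ in $N\times T^*M$, and their derivatives converge weakly.

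On $I_j$ the loop $x$ follows the Hamiltonian $H(t,\cdot,z_j)$. This equation, together with \eqref{eq:p} and $m$ times \eqref{eq:q}, is linear in the derivatives. Its coefficients converge uniformly and the error terms tend to zero. So the limit satisfies Hamilton's equation on $N$, and satisfies \eqref{eq:ham} with $K=H-f_u$. It is therefore a smooth $1$-periodic orbit of $H-f_u$. Uniform convergence preserves the class $(0,-\alpha)$, and \eqref{eq:rate} passes to the limit as $\int_0^1\partial_uf_u(z(t))\,dt\geq\eta$.\qed

\end{document}
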